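\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\PL}{\Pi_{\mathrm{Lag}}}
\newcommand{\tu}{\widetilde{u}}
\newcommand{\tJ}{\widetilde{J}_P}
\newcommand{\Mdown}{\mathcal{M}_{a;\mathbf{b}}(\PL(\Lambda);J_P)}
\newcommand{\Mup}{\mathcal{M}_{a;\mathbf{b}}(\R\times\Lambda;\tJ)}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{Im}

\title[A short proof of the lifting theorem]{A short proof of the lifting
theorem for pseudo-holomorphic polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
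Let $\Lambda$ be a Legendrian submanifold of the contactisation $P\times\R$ of
an exact symplectic manifold. A theorem of Dimitroglou Rizell identifies the
pseudo-holomorphic polygons on the Lagrangian projection of $\Lambda$ with the
pseudo-holomorphic discs on $\R\times\Lambda$ modulo translation, and shows
that transversality passes from the former to the latter. We derive the whole
theorem from the solvability of the scalar equation $\dbar f=\eta$ on the disc
with real boundary values. The argument uses no compactness theorem, gluing or
index formula. It also removes the assumption that the almost complex
structure is integrable near the double-points.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Legendrian contact homology of Chekanov \cite{Ch} and of Eliashberg,
Givental and Hofer \cite{EGH} has two standard definitions when the Legendrian
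submanifold $\Lambda$ lies in a contactisation $(P\times\R,dz+\theta)$.
Ekholm, Etnyre and Sullivan \cite{EESP} count pseudo-holomorphic polygons in
$P$ whose boundary lies on the image of $\Lambda$ under the Lagrangian
projection $\PL\colon P\times\R\to P$. Ekholm \cite{Ek} counts punctured discs
in the symplectisation $\R\times(P\times\R)$ whose boundary lies on
$\R\times\Lambda$. For a suitable almost complex structure every such disc
projects to a polygon. Comparing the two theories thus amounts to lifting
polygons to discs.

For $P=\C$, Etnyre, Ng and Sabloff \cite[Theorem 7.7]{ENS} found the lift by
solving a Dirichlet problem for its $z$-coordinate; Avdek \cite{Av} extended
this to more general domains. The case $P=\C^n$ was sketched in \cite{EESN}.
The result for general $P$, together with the regularity of the lifts, is the
main theorem of Dimitroglou Rizell's paper \cite[Theorem 2.1]{DR}, where it is
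used to establish Seidel's isomorphism. Karlsson \cite{Ka} later added
orientations in the case of one-jet spaces.

The proof in \cite{DR} is indirect. Estimates for the Poisson kernel first give
a lift for the product almost complex structure on $P\times\C$. For a closed
component of the moduli space, the lift is then carried along a homotopy of
stable Hamiltonian structures, by means of SFT compactness and a degree
argument. The other components are reached by gluing, within an induction on
the energy. Uniqueness comes from local K\"ahler potentials and unique
continuation, and regularity from a comparison of two index formulae.

Our aim is to replace these steps by a single one. Once a polygon $u$ is fixed,
the two missing coordinates of its lift form a complex-valued function $w$,
and the equation for $w$ is
\[
\dbar w=-i(u^*\theta)^{0,1}.
\]
The right-hand side is known. For a suitable Sobolev exponent the punctures
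can be filled in, and the Cauchy transform on the closed disc then gives a
solution with the required asymptotics. The same operator $\dbar$ is the
vertical part of the linearised problem, so its surjectivity gives regularity
as well.

The ingredients have precedents. Besides \cite{ENS}, a reduction to a scalar
Poisson problem is used by Geiges and Zehmisch \cite{GZ} for contactisations of
Stein manifolds, and Oh and Yu \cite{OY} lift Floer trajectories from cotangent
bundles to one-jet spaces. For prequantisation bundles, where the projected
disc has no corners, there are direct lifting results due to Biran and
Khanevsky \cite[Lemma 7.1]{BK}, to Blakey, Chanda, Sun and Woodward
\cite{BCSW}, and to Bae, Kang and Kim \cite[Lemma 4.1]{BKK}. Diogo and Lisi
\cite{DL}, also for prequantisation bundles, use the triangular form of the
linearised operator and compare weighted operators on a punctured surface with
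operators on the closed surface. In our setting the triangular form and the
kernel of the vertical part are already in \cite[Lemmas 8.1 and 8.2]{DR}. What
we add is the observation that one inhomogeneous linear problem accounts for
existence, asymptotics and regularity together, for polygons with corners and
for arbitrary $(P,\theta,J_P)$. None of the results just mentioned is used in
the proof.

\section{Results}

Throughout, $(P,d\theta)$ is an exact symplectic manifold and
$\Lambda\subset P\times\R$ is a closed, possibly disconnected, Legendrian
submanifold. We assume that $\Lambda$ is chord-generic: the only
self-intersections of $\PL(\Lambda)$ are transverse double-points. We write
\[
\pi_P\colon\R\times(P\times\R)\to P
\]
for the projection. The moduli spaces are recalled in
Section~\ref{sec:background}, and the linearised operators $D_u$ and $D_{\tu}$
in Section~\ref{sec:setup}.

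\begin{theorem}\label{thm:lift}
Let $J_P$ be any compatible almost complex structure on $(P,d\theta)$, with
cylindrical lift $\tJ$. Let $a$ be a Reeb chord and
$\mathbf{b}=b_1\cdots b_m$, $m\ge0$, a word of Reeb chords on $\Lambda$.
\begin{enumerate}
\item The map
\[
\mathcal{P}\colon\Mup/\R\to\Mdown,\qquad \tu\mapsto\pi_P\circ\tu,
\]
is a bijection.
\item For every $\tu\in\Mup$ and $u=\pi_P\circ\tu$, the projection induces
isomorphisms
\[
\ker D_{\tu}/\R\partial_t\cong\ker D_u,\qquad \coker D_{\tu}\cong\coker D_u.
\]
In particular, $\tJ$ is regular for $\Mup$ if and only if $J_P$ is regular for
$\Mdown$.
\item If $J_P$ is regular for $\Mdown$, then $\mathcal{P}$ is a
diffeomorphism.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 2.1]{DR}, where $J_P$ is assumed from the outset to
be regular, to be integrable near the double-points, and to have finite
geometry at infinity. As in \cite[Corollary 2.3]{DR}, it follows that the
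Chekanov--Eliashberg differentials over $\Z_2$ defined by $J_P$ and by $\tJ$
agree.

\begin{remark}
The signs of the punctures play no role in the proof. The theorem therefore
also holds for discs with several positive punctures.
\end{remark}

Apart from the usual definition of the smooth structure on a regular moduli
space, the proof relies on three standard facts. Two of them, boundary
regularity and exponential decay at a transverse corner, concern only curves
in $P$. They are stated in Section~\ref{sec:decay}, and they underlie the
proof in \cite{DR} too. The third is the Calder\'on--Zygmund estimate for the
Cauchy transform.

\section{Background on the moduli spaces}\label{sec:background}

\subsection{The cylindrical lift}
Put $\lambda=dz+\theta$. We identify the symplectisation
$(\R\times(P\times\R),d(e^t\lambda))$ with $P\times\C$ as a smooth manifold,
using the coordinate $w=t+iz$. The \emph{cylindrical lift} $\tJ$ of $J_P$ is
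the almost complex structure which preserves the contact planes
$\ker dt\cap\ker\lambda$ and satisfies
\[
\tJ\partial_t=\partial_z,\qquad T\pi_P\circ\tJ=J_P\circ T\pi_P.
\]

For a one-form $\alpha$ on a Riemann surface $(\Sigma,j)$ with values in a
complex vector bundle $(E,J)$, we write
$\alpha^{0,1}=\frac12(\alpha+J\circ\alpha\circ j)$. Thus
$\dbar_Ju=(du)^{0,1}$ for a map $u$, and $\dbar f=(df)^{0,1}$ for a
complex-valued function $f$.

\subsection{Polygons and discs}\label{sec:moduli}
Let $D^2\subset\C$ be the closed unit disc and let
$\dot D^2=D^2\setminus\{p_0,\dots,p_m\}$, where the $p_k$ are distinct,
cyclically ordered boundary points. For each $k$, identify $D^2$ minus two
boundary points conformally with the strip $\{s+i\tau;\ 0\le\tau\le1\}$, so
that $p_k$ corresponds to $s=+\infty$. We call $\{s\ge0\}$ the \emph{$k$th
end}, and translate $s$ so that the ends have disjoint closures in $D^2$. On
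the $k$th end, $e^{-\pi(s+i\tau)}$ is a holomorphic coordinate on $D^2$ centred
at $p_k$. We give $\dot D^2$ a metric equal to $ds^2+d\tau^2$ on the ends.

A Reeb chord and its double-point are denoted by the same letter. Set $c_0=a$
and $c_k=b_k$ for $k>0$. Write the $z$-coordinates of the two end-points of
$c_k$ as $z_k$ and $z_k+\ell_k$, ordered so that $\ell_0>0$ and $\ell_k<0$ for
$k>0$. The trivial strip over $c_k$ is then parametrised by $(c_k,v_k)$, where
\[
v_k(s,\tau):=\ell_k(s+i\tau)+iz_k.
\]

A \emph{polygon} is a continuous map $u\colon D^2\to P$ which is
$J_P$-holomorphic in the interior, satisfies $u(p_k)=c_k$, and admits a
continuous \emph{height function} $h\colon\partial\dot D^2\to\R$. By this we
mean that $(u,h)$ takes values in $\Lambda$ and that, on the $k$th end,
\begin{equation}\label{eq:height}
\lim_{s\to\infty}h(s,\tau)=z_k+\ell_k\tau,\qquad\tau=0,1.
\end{equation}
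The height function is unique. Indeed, $\PL|_\Lambda$ is locally injective, so
two height functions agree near the punctures, and the set where they agree is
open and closed.

A \emph{disc} is a continuous map
\[
\tu=(u,w)\colon(\dot D^2,\partial\dot D^2)\to(P\times\C,\R\times\Lambda)
\]
which is $\tJ$-holomorphic in the interior and has the following asymptotics.
On the $k$th end, $u$ converges to $c_k$ and $w-v_k$ converges to a real
constant, both exponentially in $s$ and uniformly in $\tau$. The component $u$
of a disc is thus a polygon, with height function
$\im w|_{\partial\dot D^2}$.

Letting the punctures vary and dividing by biholomorphisms of the domain, we
obtain the moduli space $\Mdown$ of polygons and the moduli space $\Mup$ of
discs. The group $\R$ acts on the latter by adding constants to $w$. These are
the definitions of \cite[Section 4.2]{DR}, with all strips rescaled to have
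width one and the puncture at $s=+\infty$.

\subsection{Decay at the punctures}\label{sec:decay}
We use the following facts about a smooth compatible almost complex structure
$J$. Neither requires integrability.
\begin{itemize}
\item A $J$-holomorphic map which is continuous up to an open boundary arc,
and sends this arc into a Lagrangian submanifold, is smooth up to the arc
\cite[Theorem 5.1.1]{CGS}.
\item Let $c$ be a transverse intersection point of Lagrangian submanifolds
$L_0$ and $L_1$. Consider a $J$-holomorphic map on $[0,\infty)\times[0,1]$ of
finite energy which sends $\{\tau=0\}$ to $L_0$, sends $\{\tau=1\}$ to $L_1$,
and converges to $c$. Then its distance to $c$ and all its derivatives are
$O(e^{-\mu s})$, where $\mu$ is the least positive eigenvalue of the asymptotic
operator at $c$ \cite[Theorems A and B]{RS}.
\end{itemize}

By the first fact, a polygon $u$ and its height function are smooth away from
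the punctures. Since $\Lambda$ is Legendrian,
\begin{equation}\label{eq:leg}
dh=-u^*\theta\quad\text{along }\partial\dot D^2.
\end{equation}
The energy of $u$ is finite. To see this, let $E(s)$ be the integral of
$u^*d\theta=|\partial_\tau u|^2\,ds\wedge d\tau$ over the part
$[0,s]\times[0,1]$ of an end. As $h$ is bounded, Stokes' theorem,
\eqref{eq:leg} and the Cauchy--Schwarz inequality give $E\le C+C\sqrt{E'}$. If
$E$ were unbounded, the positive function $1/E$ would satisfy
$(1/E)'\le-1/(4C^2)$ for all large $s$, which is impossible.

The second fact now applies to the two sheets of $\PL(\Lambda)$ through $c_k$.
There is therefore a number $\mu>0$ such that every polygon satisfies
\begin{equation}\label{eq:decay}
\operatorname{dist}(u,c_k)+|du|=O(e^{-\mu s})\quad\text{on the $k$th end},
\qquad k=0,\dots,m.
\end{equation}

\section{Proof of Theorem \ref{thm:lift}}\label{sec:proof}

We first split the Cauchy--Riemann equation by means of the complex-valued
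one-form
\[
\sigma:=dt+i\lambda=dw+i\theta.
\]

\begin{lemma}\label{lem:split}
The map
\[
(T\pi_P,\sigma)\colon(T(P\times\C),\tJ)\to(\pi_P^*TP,J_P)\oplus\C
\]
is an isomorphism of complex vector bundles which takes $T(\R\times\Lambda)$
onto $T\PL(T\Lambda)\oplus\R$. Under this isomorphism, any map $(u,w)$ from a
Riemann surface satisfies
\begin{equation}\label{eq:split}
\dbar_{\tJ}(u,w)=\bigl(\dbar_{J_P}u,\ \dbar w+i(u^*\theta)^{0,1}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
On the contact planes, which contain $T\Lambda$, the form $\sigma$ vanishes and
$T\pi_P$ is a complex-linear isomorphism. The complementary vectors
$\partial_t$ and $\tJ\partial_t=\partial_z$ are sent to $(0,1)$ and $(0,i)$.
This proves the first claim. The differential of $(u,w)$ corresponds to
$(du,\,dw+iu^*\theta)$, and taking $(0,1)$-parts gives \eqref{eq:split}.
\end{proof}

Fix an exponent $q>2$ so close to $2$ that
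\begin{equation}\label{eq:weight}
\delta:=\pi(1-2/q)<\mu.
\end{equation}
A function or tensor $\alpha$ on $\dot D^2$ is of class $L^q_\delta$ if it is
locally of class $L^q$ and $e^{\delta s}\alpha$ is of class $L^q$ on each end.
The class $W^{1,q}_\delta$ is defined in the same way. We need two spaces.
\begin{itemize}
\item $\mathcal{H}$ consists of the functions
$f\in W^{1,q}_{\mathrm{loc}}(\dot D^2,\C)$ which are real on
$\partial\dot D^2$ and satisfy $f-r_k\in W^{1,q}_\delta$ on the $k$th end, for
some $r_0,\dots,r_m\in\R$.
\item $\mathcal{F}$ consists of the complex-valued $(0,1)$-forms of class
$L^q_\delta$.
\end{itemize}
The Sobolev embedding on unit squares shows that every $f\in\mathcal{H}$ is
continuous and satisfies $f-r_k=O(e^{-\delta s})$ on the $k$th end.

\begin{lemma}\label{lem:dbar}
The operator $\dbar\colon\mathcal{H}\to\mathcal{F}$ is surjective, and its
kernel consists of the real constants.
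\end{lemma}

\begin{proof}
An element of the kernel is holomorphic in the interior, extends continuously
to $D^2$, and is real on $\partial D^2$. Its imaginary part vanishes by the
maximum principle, so it is a real constant.

Passing from $s+i\tau$ to the coordinate $e^{-\pi(s+i\tau)}$ multiplies lengths
by $\pi e^{-\pi s}$. For a one-form $\alpha$, it thus multiplies the density
$|\alpha|^q\,d\mathrm{Area}$ by
\[
(\pi e^{-\pi s})^{2-q}=\pi^{2-q}e^{q\delta s}.
\]
Hence \emph{a one-form is of class $L^q_\delta$ on $\dot D^2$ if and only if it
is of class $L^q$ for the Euclidean metric on $D^2$}. This is the reason for
the choice \eqref{eq:weight}.

Any $\eta\in\mathcal{F}$ can therefore be written as $g\,d\bar\zeta$, where
$\zeta$ is the coordinate on $\C$ and $g\in L^q(D^2)$. Extend $g$ by zero, and
let $F=(\pi\zeta)^{-1}*g$ be its Cauchy transform. Then
$\partial F/\partial\bar\zeta=g$, and $F\in W^{1,q}_{\mathrm{loc}}(\C)$ by the
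Calder\'on--Zygmund estimate; see \cite[Chapter I]{Ve}. Outside $D^2$ the
function $F$ is holomorphic, and it vanishes at infinity. Following the
classical method of reflection, put
\[
f(\zeta):=F(\zeta)+\overline{F(1/\bar\zeta)},\qquad\zeta\in D^2.
\]
The second term is holomorphic in the interior of $D^2$, so $\dbar f=\eta$.
Moreover, $f\in W^{1,q}(D^2)\subset C^0(D^2)$, and $f=F+\overline F$ is real on
$\partial D^2$.

It remains to check the condition on the ends, with $r_k:=f(p_k)\in\R$. By the
equivalence above, $df$ is of class $L^q_\delta$. For almost every $\tau$ we
have $f(s,\tau)-r_k=-\int_0^\infty\partial_sf(s+x,\tau)\,dx$. Minkowski's
inequality on the $k$th end then gives
\[
\|e^{\delta s}(f-r_k)\|_{L^q}
\le\|e^{\delta s}\partial_sf\|_{L^q}\int_0^\infty e^{-\delta x}\,dx<\infty.
\]
Thus $f\in\mathcal{H}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
(1): Let $u$ be a polygon with height function $h$. We must show that there is
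a function $w$ for which $(u,w)$ is a disc, and that $w$ is unique up to a real
constant.

Using a partition of unity, choose a smooth function $v\colon\dot D^2\to\C$
with $\im v=h$ on $\partial\dot D^2$ and
\[
v(s,\tau)=\ell_ks+i\bigl((1-\tau)h(s,0)+\tau h(s,1)\bigr)
\]
for large $s$ on the $k$th end. There we have
\[
v-v_k=i(1-\tau)\bigl(h(s,0)-z_k\bigr)+i\tau\bigl(h(s,1)-z_k-\ell_k\bigr).
\]
By \eqref{eq:leg} and \eqref{eq:decay}, $\partial_sh=O(e^{-\mu s})$. Together
with \eqref{eq:height}, this shows that $v-v_k$ and its first derivatives are
$O(e^{-\mu s})$. Since $v_k$ is holomorphic, the smooth form
\[
\eta:=\dbar v+i(u^*\theta)^{0,1}
\]
is $O(e^{-\mu s})$ as well. As $\delta<\mu$, it belongs to $\mathcal{F}$.

Lemma~\ref{lem:dbar} provides $f\in\mathcal{H}$ with $\dbar f=-\eta$, and $f$
is smooth in the interior because $\eta$ is. Put $w:=v+f$. The map $(u,w)$ is
$\tJ$-holomorphic by \eqref{eq:split}. Its boundary lies on $\R\times\Lambda$
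because $\im w=h$ on $\partial\dot D^2$. On the $k$th end,
\begin{equation}\label{eq:class}
w-v_k-r_k=(v-v_k)+(f-r_k)\in W^{1,q}_\delta,
\end{equation}
and this function is $O(e^{-\delta s})$. Hence $(u,w)$ is a disc.

If $(u,w')$ is another disc, then $w'-w$ is holomorphic by \eqref{eq:split}. It
is real on $\partial\dot D^2$ since the height function is unique, and it has
real limits at the punctures. By the maximum principle it is a real constant.

(2) and (3): Part (2) is the first assertion of Lemma~\ref{lem:trans} below. By
the second assertion, the bijection $\mathcal{P}$ is a local diffeomorphism
when $J_P$ is regular, and hence a diffeomorphism.
\end{proof}

\section{Transversality for lifted discs}

\subsection{The linearised operators}\label{sec:setup}
We use the customary configuration spaces. Let $\mathcal{T}$ be a
finite-dimensional family of complex structures $j$ on $\dot D^2$, standard on
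the ends, which parametrises the conformal classes near that of a given domain.
Let $G$ be the group of biholomorphisms of $D^2$ that fix the punctures. Thus
$\mathcal{T}$ is a point for $m\le2$, and $G$ is trivial for $m\ge2$.
\begin{itemize}
\item $\mathcal{B}$ is the Banach manifold of pairs $(j,u)$, where
$j\in\mathcal{T}$ and $u\in W^{1,q}_{\mathrm{loc}}(\dot D^2,P)$. We require $u$
to have a height function $h$ and, far out on the $k$th end, to be of class
$W^{1,q}_\delta$ in a chart centred at $c_k$.
\item $\widetilde{\mathcal{B}}$ is the Banach manifold of triples $(j,u,w)$,
where $(j,u)\in\mathcal{B}$ and $w\in W^{1,q}_{\mathrm{loc}}(\dot D^2,\C)$. We
require that $\im w=h$ on the boundary and that $w-v_k\in\R+W^{1,q}_\delta$ on
the $k$th end.
\end{itemize}
The weight satisfies $0<\delta<\min(\mu,\pi)$, which is the usual smallness
condition. The real constants allow each end to move in the $t$-direction.
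Every polygon is of the required class by \eqref{eq:decay}. So is every disc,
by \eqref{eq:class} and the uniqueness of the lift.

The operators $\dbar_{J_P}$ and $\dbar_{\tJ}$ are sections of bundles
$\mathcal{E}\to\mathcal{B}$ and
$\widetilde{\mathcal{E}}\to\widetilde{\mathcal{B}}$. Their fibres consist of
the $(0,1)$-forms of class $L^q_\delta$ with values in the pulled-back tangent
bundle. The linearisations at zeros $u$ and $\tu$, including the variations of
$j$, are denoted by
\[
D_u\colon T_u\mathcal{B}\to\mathcal{E}_u,\qquad
D_{\tu}\colon T_{\tu}\widetilde{\mathcal{B}}\to\widetilde{\mathcal{E}}_{\tu}.
\]
An almost complex structure is \emph{regular} for a moduli space if the
linearisation is surjective at each of its points. The corresponding zero set,
$\mathcal{Z}\subset\mathcal{B}$ or
$\widetilde{\mathcal{Z}}\subset\widetilde{\mathcal{B}}$, is then a submanifold
whose tangent spaces are the kernels of the linearisations. Its quotient by $G$
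locally defines the smooth structure on the moduli space.

\subsection{The transversality result}

\begin{lemma}\label{lem:trans}
For every disc $\tu=(u,w)$, the projection induces isomorphisms
\[
\ker D_{\tu}/\R\partial_t\cong\ker D_u,\qquad\coker D_{\tu}\cong\coker D_u.
\]
If $D_u$ is surjective, then $\mathcal{P}$ is a local diffeomorphism at the
class of $\tu$.
\end{lemma}

\begin{proof}
The isomorphism of Lemma~\ref{lem:split} sends a variation $(\xi,\dot w)$ of
$(u,w)$ to $(\xi,f)$, where $f=\dot w+i\theta(\xi)$. Since $u$ has compact
image and bounded derivative, $\theta(\xi)$ is of class $W^{1,q}_\delta$
whenever $\xi$ is. By the same lemma, the boundary condition on $(\xi,\dot w)$
says that $\xi$ is tangent to the relevant sheet of $\PL(\Lambda)$ and that $f$
is real. We obtain splittings
\[
T_{\tu}\widetilde{\mathcal{B}}=T_u\mathcal{B}\oplus\mathcal{H},\qquad
\widetilde{\mathcal{E}}_{\tu}=\mathcal{E}_u\oplus\mathcal{F},
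\]
in which $\partial_t$ corresponds to $(0,1)$.

Now differentiate \eqref{eq:split}, which holds on all of
$\widetilde{\mathcal{B}}$. Its first component is the section $\dbar_{J_P}$,
and does not involve $w$. The vector $(0,f)$ is tangent to the path
$\epsilon\mapsto(j,u,w+\epsilon f)$, along which the second component changes
by $\epsilon\dbar f$. Consequently
\[
D_{\tu}=\begin{pmatrix}D_u&0\\K&\dbar\end{pmatrix}
\]
for some linear map $K\colon T_u\mathcal{B}\to\mathcal{F}$. The equation
$D_{\tu}(X,f)=(\beta,\eta)$ thus reads
\[
D_uX=\beta,\qquad\dbar f=\eta-KX.
\]
By Lemma~\ref{lem:dbar}, the second equation has a solution $f$ for all $X$ and
$\eta$, and this solution is unique up to a real constant. Hence the image of
$D_{\tu}$ is $D_u(T_u\mathcal{B})\oplus\mathcal{F}$, and
$\ker D_{\tu}\to\ker D_u$ is surjective with kernel $\R\partial_t$. This gives
both isomorphisms.

If $D_u$ is surjective, then so is $D_{\tu}$. Thus $\mathcal{Z}$ and
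$\widetilde{\mathcal{Z}}$ are manifolds near $u$ and $\tu$, and $\R$ acts
freely and properly on the latter. Composition with $\pi_P$ is a smooth map
$\widetilde{\mathcal{B}}\to\mathcal{B}$. It induces a smooth map
$\widetilde{\mathcal{Z}}/\R\to\mathcal{Z}$ whose derivative at $\tu$ is the
first isomorphism above. This local diffeomorphism commutes with $G$, and so
descends to a local diffeomorphism of the quotients, which is $\mathcal{P}$.
(In the trivial case $\mathbf{b}=a$, all polygons have zero energy and both
quotients are a single point.)
\end{proof}

\begin{remark}
No Sobolev class is fixed in \cite{DR}, and it is standard that regularity does
not depend on this choice. One can also check directly that
Lemma~\ref{lem:dbar}, and with it Lemma~\ref{lem:trans}, holds for any class
$W^{n,q}_\delta$ with $1<q<\infty$, $nq>2$ and $0<\delta<\min(\mu,\pi)$. For
these weights $\dbar$ is Fredholm, so it has closed image. It therefore
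suffices to solve $\dbar f=\eta$ for smooth $\eta$ of compact support in
$\dot D^2$. The solution constructed above is then smooth, and it extends
holomorphically across each $p_k$ by Schwarz reflection. Hence $f-r_k$ and all
its derivatives are $O(e^{-\pi s})$, as required.
\end{remark}

\end{document}
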